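\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\dv}{\operatorname{div}_{\nu}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\C}{\mathbb C}
\title{The Instability of Lagrangian Self-Shrinkers\\ in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that for every $n\ge2$, the only orientable $F$-stable Lagrangian
self-shrinkers in $\C^n$ are the planes. This extends Lee and Lue's theorem
\cite{LL} on Anciaux's examples, and the recent classification for $n=2$ by
T.-K. Lee and Y.-I. Lee \cite{LeeLee}. It is enough to assume that the Maslov
number is not one, and in high dimensions no topological assumption is needed.
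Moreover, we show that Anciaux's closed examples are unstable under Hamiltonian
variations for all values of their parameters.
\end{abstract}

\section{Introduction}
An immersion $X:\Sigma^n\to\mathbb R^m$ with mean curvature vector $H$ is a
\emph{self-shrinker} if
\[
H=-\frac12X^{\perp}.
\]
In this case $\sqrt{-t}\,X$, $t<0$, moves by mean curvature, and Huisken's
monotonicity formula \cite{Hu} makes such solutions the models for
singularities of the flow. Self-shrinkers are abundant. In the Lagrangian
setting, large families were found by Anciaux \cite{An}, by Lee and Wang
\cite{LW1,LW2}, and by Joyce, Lee and Tsui \cite{JLT}.

To single out the singularities that survive perturbation, Colding and Minicozzi
\cite{CM1} studied the functional
\[
F(\Sigma,x,t)=(4\pi t)^{-n/2}\int_\Sigma e^{-\frac{|X-x|^2}{4t}}d\mu .
\]
A self-shrinker is \emph{$F$-stable} if each compactly supported variation of
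$\Sigma$ can be accompanied by variations of $x=0$ and $t=1$ that make the
second variation of $F$ nonnegative. They showed that the $F$-stable embedded
hypersurfaces are the round sphere and the hyperplanes. The theory was carried
to higher codimension in \cite{LL,ALW,AS}, and Andrews, Li and Wei \cite{ALW}
classified the $F$-stable self-shrinkers with parallel principal normal.

For Lagrangian self-shrinkers in $\C^n$ the following is known. Lee and Lue
\cite{LL} proved that Anciaux's closed examples are $F$-unstable. Li and Zhang
\cite{LZ} proved the instability of closed orientable ones with first Betti
number at least two. T.-K. Lee and Y.-I. Lee \cite{LeeLee} recently showed that
in $\C^2$ the only oriented $F$-stable ones are the planes. On the other hand,
Braxton, T.-K. Lee and Zhu \cite{BLZ} proved that the Lee--Wang M\"obius band
\begin{equation}\label{mob}
(t,r)\mapsto\bigl(e^{2it}\cosh r,\ \sqrt2\,e^{-it}\sinh r\bigr)\in\C^2
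\end{equation}
is $F$-stable.

In this paper, we settle the orientable case in every dimension. All
self-shrinkers below are smooth, immersed, connected, complete and without
boundary, and have polynomial volume growth. They may be closed or not, and
nothing is assumed about their curvature. Recall that the Maslov indices of
the loops in a Lagrangian form a subgroup of $\mathbb Z$. Its nonnegative
generator is the \emph{Maslov number}, which is even for an orientable
Lagrangian.

\medskip\noindent{\bf Theorem \ref{t1} }{\it Let $\Sigma$ be an $F$-stable
Lagrangian self-shrinker in $\C^n$, $n\ge2$. If $\Sigma$ is orientable, or more
generally if its Maslov number is not one, then $\Sigma$ is a plane.}

\medskip\noindent{\bf Corollary \ref{c1} }{\it Every closed orientable
Lagrangian self-shrinker of dimension at least two is $F$-unstable.}

\medskip
Neither hypothesis of Theorem \ref{t1} can simply be removed: the circle in $\C$
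is $F$-stable, and (\ref{mob}) has Maslov number one. However, the second
exception occurs only in bounded dimension.

\medskip\noindent{\bf Theorem \ref{t2} }{\it If $n\ge10^5$, every $F$-stable
Lagrangian self-shrinker in $\C^n$ is a plane.}

\medskip
In any dimension, an exception must also have a nonzero cubic moment, as
(\ref{mob}) does for $p=z_1z_2^2$.

\medskip\noindent{\bf Theorem \ref{t3} }{\it Let $\Sigma$ be an $F$-stable
Lagrangian self-shrinker in $\C^n$, $n\ge2$. If
$\int_\Sigma p\,e^{-|X|^2/4}d\mu=0$ for every homogeneous cubic
$p\in\C[z_1,\dots,z_n]$, for example if the immersion is symmetric under
$z\mapsto-z$, then $\Sigma$ is a plane.}

\medskip
The constant in Theorem \ref{t2} is not optimized. We expect that $n\ge3$
suffices, but do not prove this. The case left open is thus that of Maslov
number one, $2\le n<10^5$, and a nonzero cubic moment.

The variations behind these theorems need not be Lagrangian, so they do not
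decide whether a closed self-shrinker of dimension $n\ge2$ can be stable under
Lagrangian variations alone, a question of \cite{LZ}. For Anciaux's examples,
instability under Lagrangian variations is proved in \cite[Theorem 7]{LL} when
$n=2$, when $n\ge7$, or when the conserved quantity $E$ of the profile curve is
at least $E_{max}/\sqrt2$. We remove these restrictions.

\medskip\noindent{\bf Theorem \ref{t4} }{\it For every $n\geq2$, each of
Anciaux's closed self-shrinkers $\gamma*\psi:\mathbb S^1\times M\to\C^n$ is
$F$-unstable under Hamiltonian variations, and hence under Lagrangian
variations.}

\medskip
The proof of Theorem \ref{t1} begins by summing the second variation over the
fields $(BX)^\perp$ with $B$ Hermitian. Summing over a family of ambient
fields is an idea that goes back to Simons and to Lawson and Simons \cite{LS}.
Our fields are orthogonal to the translations and the sum is negative, so
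stability forces them to have a large component along $H$. This component is a
flux through the level sets of the Lagrangian angle, and it does not depend on
the level. Averaging over the levels with a suitable weight, and using the
spectral gap found in \cite{LZ,Ya}, we show that it cannot be large enough.

\section{The second variation formula of $F$}
\subsection{Notations and preliminaries}
Let $X:\Sigma^n\to\C^n$ be a Lagrangian self-shrinker with second fundamental
form $A$. We write $\langle\cdot,\cdot\rangle$ for the real inner product of
$\C^n$ and $J$ for multiplication by $i$. An orthonormal basis
$e_1,\dots,e_n$ of a tangent space is a unitary basis of $\C^n$. For a Hermitian
matrix $B$ we put $|B|^2=\tr B^2$.

Let $\nu$ be the probability measure proportional to $e^{-|X|^2/4}d\mu$.
Integrals without a specified measure, and the $L^2$ norm $\|\cdot\|$, are taken
with respect to $\nu$. For a tangent field $\xi$ and a function $\phi$, set
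\[
\dv\xi=\operatorname{div}\xi-\tfrac12\langle X,\xi\rangle,\qquad
\cL\phi=\dv\nabla\phi .
\]
We identify $\xi$ with its dual one-form and write
$|d\xi|^2=\sum_{i<j}d\xi(e_i,e_j)^2$.

Since $\Sigma$ is complete, there are compactly supported cutoff functions
tending to $1$ whose gradients tend uniformly to $0$. Hence $\int\dv\xi=0$
whenever $\xi$ is locally Lipschitz and $\xi$, $\dv\xi$ are integrable.
Completeness also implies that $\cL$ is essentially self-adjoint on
$C_c^\infty(\Sigma)$, and that its form domain contains every locally Lipschitz
$\phi$ with $\phi,\nabla\phi\in L^2$; see \cite[Chapter 11]{Gr}. The explicit
integrands below are bounded by polynomials in $|X|$, so they are integrable.

For any ambient vector field $Y$, the self-shrinker equation gives
\begin{equation}\label{div}
\dv Y^\top=\sum_i\langle D_{e_i}Y,e_i\rangle-\tfrac12\langle X,Y\rangle .
\end{equation}
Therefore, for a real linear function $l$ and a Hermitian matrix $B$,
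\begin{equation}\label{eig}
\cL l=-\tfrac12 l,\qquad
\cL\langle BX,X\rangle=2\tr B-\langle BX,X\rangle .
\end{equation}
In particular $\int X=0$, $\int|z_a|^2=2$ and $\int|X|^2=2n$. Since $JB$ is
skew-symmetric, (\ref{div}) also shows that
\begin{equation}\label{xiB}
\xi_B:=(JBX)^\top\quad\mbox{satisfies}\quad\dv\xi_B=0 .
\end{equation}

The Lagrangian angle $\theta$ is defined modulo $\pi$ by
$e^{2i\theta}=\det_{\C}(e_1,\dots,e_n)^2$, and $H=J\nabla\theta$ by \cite{HL}.
The Maslov index of a loop is the degree of $e^{2i\theta}$ along it. Thus, if a
positive integer $k$ divides the Maslov number, then $\theta$ can be defined
modulo $k\pi$. Put
\[
v=\xi_I=JX^\perp=2\nabla\theta,\qquad h=|v|^2=|X^\perp|^2,\qquad \eta=\int h .
\]
Then $dv=0$, $\dv v=0$, and locally $\cL\theta=0$.

If $\eta=0$, then $\Sigma$ is a plane. Indeed, the Hessian of $|X|^2$ is then
twice the metric, so $|X|^2$ has a minimum point, and $X=0$ there. Along a unit
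speed geodesic from that point $|X|$ equals the arclength, so the geodesic is
mapped to a straight line. \emph{From now on we assume $\eta>0$.}

\subsection{The second variation in terms of tangent fields}
Let $V$ be a compactly supported normal variation field, and let $y$ and $\tau$
be the velocities of $x$ and $t$. By \cite[Theorem 3]{LL}, the second variation
of $F$ at $(\Sigma,0,1)$ is a positive multiple of
\begin{equation}\label{sv}
\int\Bigl(|\nabla^\perp V|^2-|\langle A,V\rangle|^2-\tfrac12|V|^2
-2\tau\langle H,V\rangle-\tau^2|H|^2+\langle V,y\rangle-\tfrac12|y^\perp|^2\Bigr).
\end{equation}

\begin{defn}
{\rm $\Sigma$ is} $F$-stable {\rm if for every such $V$ there are $y$ and $\tau$
for which (\ref{sv}) is nonnegative. It is} Hamiltonian $F$-stable {\rm if this
holds for all $V=J\nabla\phi$ with $\phi\in C_c^\infty(\Sigma)$.}
\end{defn}

Define
\[
Q(\xi)=\|d\xi\|^2+\|\dv\xi\|^2-\|\xi\|^2,
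\]
and let $\Pi$ be the $L^2$ projection onto the gradients of real linear
functions. The appearance of $Q$ in the next statement is the weighted form of
Oh's formula \cite{Oh}; see \cite{LZ,Su}.

\begin{pro}\label{p1}
Suppose that $\Sigma$ is $F$-stable. If $\xi$ is a locally Lipschitz tangent
field with $\xi,d\xi,\dv\xi\in L^2$, then
\begin{equation}\label{stab}
Q(\xi)+\frac1\eta\Bigl(\int\langle\xi,v\rangle\Bigr)^2+\frac12\|\Pi\xi\|^2\ge0,
\end{equation}
and $\|\Pi\xi\|^2\le2\|\dv\xi\|^2$. If $\Sigma$ is only Hamiltonian $F$-stable,
then (\ref{stab}) holds for $\xi=\nabla\phi$, $\phi\in C_c^\infty(\Sigma)$.
\end{pro}

\begin{proof}
First let $\xi$ be smooth with compact support, and let $V=J\xi$. Then
$|\nabla^\perp V|=|\nabla\xi|$. Also $|\langle A,V\rangle|=|A(\xi,\cdot)|$,
because $\langle A(\cdot,\cdot),J\cdot\rangle$ is totally symmetric. The Gauss
equation and the self-shrinker equation give
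\[
\Bigl(\mathrm{Ric}+\nabla^2\frac{|X|^2}4\Bigr)(\xi,\xi)
=\tfrac12|\xi|^2-|A(\xi,\cdot)|^2 .
\]
So the weighted Bochner formula reads
\[
\|d\xi\|^2+\|\dv\xi\|^2
=\int\Bigl(|\nabla\xi|^2+\tfrac12|\xi|^2-|A(\xi,\cdot)|^2\Bigr),
\]
and the first three terms of (\ref{sv}) add up to $Q(\xi)$. We have $H=Jv/2$ and
$y^\perp=-J\nabla\langle Jy,X\rangle$. Hence the maximum of (\ref{sv}) over
$\tau$ and $y$ is the left side of (\ref{stab}). General $\xi$ are reached by
cutting off and smoothing.

Finally, write $\Pi\xi=\nabla l$ with $l$ linear. By (\ref{eig}) we have
$\|l\|=\sqrt2\|\nabla l\|$, so
$\|\nabla l\|^2=-\int l\dv\xi\le\sqrt2\|\nabla l\|\,\|\dv\xi\|$.
\end{proof}

\section{Necessary conditions for $F$-stability}
\subsection{Gradients and multiples of the mean curvature}
The first condition is due to Li and Zhang \cite{LZ} in the closed case; see
Yang \cite{Ya} for the complete case. We include the short proof.

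\begin{lem}\label{l1}
Suppose that $\Sigma$ is Hamiltonian $F$-stable. On the orthogonal complement of
the constants and the linear functions, the spectrum of $-\cL$ lies in
$[1,\infty)$. In particular, for real or complex $\phi$ in the form domain,
\begin{equation}\label{poin}
\|\phi\|^2\le2\|\nabla\phi\|^2\qquad\mbox{if }\int\phi=0,
\end{equation}
and equality implies $\cL\phi=-\phi/2$.
\end{lem}

\begin{proof}
Gradients are orthogonal to $v$. So (\ref{stab}) gives
$\|\cL\phi\|^2-\|\nabla\phi\|^2+\frac12\|\Pi\nabla\phi\|^2\ge0$ on
$C_c^\infty(\Sigma)$, and hence on the domain of $\cL$. By (\ref{eig}), the
complement in question is invariant under $\cL$, and $\Pi\nabla\phi=0$ for
$\phi$ in it. Thus every point $\lambda$ of the spectrum there satisfies
$\lambda^2\ge\lambda$. The value $0$ is excluded, since it would be an isolated
point of the spectrum and the kernel of $\cL$ consists of the constants.
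\end{proof}

The second condition says that the measure $h\,d\nu$ is concentrated in a ball
of radius about $\sqrt n$. For $\nu$ itself the corresponding radius is
$\sqrt{2n}$.

\begin{lem}\label{l2}
Suppose that $\Sigma$ is $F$-stable. Let $\phi$ be a real Lipschitz function of
$X$, and let $\phi_0=\eta^{-1}\int\phi h$. Then
\begin{equation}\label{hp}
\int(\phi-\phi_0)^2h\le\int\Bigl(|\nabla\phi|^2h+\langle\nabla\phi,v\rangle^2\Bigr).
\end{equation}
In particular, with $y_0=\eta^{-1}\int Xh$,
\begin{equation}\label{var}
\int|X-y_0|^2h\le(n+1)\eta .
\end{equation}
\end{lem}

\begin{proof}
The field $\xi=(\phi-\phi_0)v$ is orthogonal to $v$. Proposition \ref{p1}
therefore gives $\|\xi\|^2\le\|d\xi\|^2+2\|\dv\xi\|^2$. Here
$\dv\xi=\langle\nabla\phi,v\rangle$ and
$|d\xi|^2=|\nabla\phi|^2h-\langle\nabla\phi,v\rangle^2$, which proves
(\ref{hp}). Now sum (\ref{hp}) over the $2n$ real coordinate functions $x_a$,
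using $\sum|\nabla x_a|^2=n$ and $\sum\langle\nabla x_a,v\rangle^2=h$.
\end{proof}

\subsection{Hermitian vector fields}
Define a Hermitian matrix $T$ by requiring that, for all Hermitian $B$,
\[
\tr(TB)=\int\langle\xi_B,v\rangle=\int\langle BX,X^\perp\rangle .
\]
Note that $\tr T=\eta$.

\begin{lem}\label{l3}
If $\Sigma$ is $F$-stable, then $|T|\ge\eta$.
\end{lem}

\begin{proof}
We sum over an orthonormal basis of the real vector space of Hermitian matrices.
The pointwise sums of $|\xi_B|^2$ and $|d\xi_B|^2$ do not depend on this basis.
At a given point, use $e_1,\dots,e_n$ as a basis of $\C^n$. Write $X=p+iq$ with
$p,q\in\mathbb R^n$, and $B=S+iK$ with $S$ real symmetric and $K$ real
skew-symmetric. Then
\[
\xi_B=-(Sq+Kp),\qquad d\xi_B(e_i,e_j)=2\langle JBe_i,e_j\rangle=-2K_{ji}.
\]
With the standard orthonormal bases of symmetric and skew-symmetric matrices,
we find
\begin{align*}
\sum_B|\xi_B|^2&=\frac{n+1}2|q|^2+\frac{n-1}2|p|^2=\frac{n-1}2|X|^2+h,\\
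\sum_B|d\xi_B|^2&=n(n-1).
\end{align*}
Since $\int|X|^2=2n$ and $\dv\xi_B=0$, it follows that $\sum_BQ(\xi_B)=-\eta$
and $\Pi\xi_B=0$. Summing (\ref{stab}) gives $-\eta+|T|^2/\eta\ge0$.
\end{proof}

To bound $T$ from above we use an identity that does not require stability. It
is a directional and exact version of the localization inequality of Colding
and Minicozzi \cite{CM2}.

\begin{lem}\label{l4}
Let $B$ be Hermitian and $y\in\C^n$. Let $\phi$ be a real locally Lipschitz
function such that $\phi$ and $\nabla\phi$ have polynomial growth. Then
\begin{equation}\label{loc}
\bigl\|B\bigl(\phi(X-y)-2\nabla\phi\bigr)\bigr\|^2
=2|B|^2\|\phi\|^2+\bigl\|B(\phi y-2\nabla\phi)\bigr\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $Y=B^2(X-2y)$, so that $\sum_i\langle D_{e_i}Y,e_i\rangle=|B|^2$. By
(\ref{div}),
\begin{align*}
&\bigl|B\bigl(\phi(X-y)-2\nabla\phi\bigr)\bigr|^2-\bigl|B(\phi y-2\nabla\phi)\bigr|^2\\
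&\qquad=\langle\phi Y,\phi X-4\nabla\phi\rangle
=2|B|^2\phi^2-2\dv(\phi^2Y^\top).
\end{align*}
Integrate over $\Sigma$.
\end{proof}

The next proposition is the main step for both Theorem \ref{t1} and Theorem
\ref{t2}.

\begin{pro}\label{p2}
Suppose that $\Sigma$ is $F$-stable, and put $B=T/|T|$. Let $k\ge1$ divide the
Maslov number, let $c\in\C$ with $|c|<1$, and set
\[
\chi=e^{2i\theta/k},\qquad g=|\chi-c| .
\]
Then
\begin{equation}\label{norms}
\|gX^\perp\|^2=(1+|c|^2)\eta,\qquad\|\nabla g\|^2=\frac{|c|^2}{2k^2}\,\eta,
\end{equation}
and
\begin{equation}\label{key}
(1+|c|^2)\eta\le2\|g\|^2+4\|B\nabla g\|^2 .
\end{equation}
\end{pro}

\begin{proof}
Let $f$ be a smooth function of period $k\pi$ with mean value $\bar f$. Then
$f-\bar f$ has a periodic primitive, so $(f(\theta)-\bar f)v$ is the gradient of
a bounded function on $\Sigma$. By (\ref{xiB}), for every Hermitian $B'$,
\begin{equation}\label{flux}
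\int f(\theta)\langle\xi_{B'},v\rangle=\bar f\,\tr(TB').
\end{equation}
In particular $\int f(\theta)h=\bar f\eta$.

Write $g=G(\theta)$. The mean value of $G^2$ is $1+|c|^2$. The Poisson integral
formula shows that the mean value of $(G')^2$ is
\[
\frac4{k^2}\cdot\frac1{2\pi}\int_0^{2\pi}
\frac{|c|^2\sin^2t}{1-2|c|\cos t+|c|^2}\,dt=\frac{2|c|^2}{k^2}.
\]
As $|\nabla\theta|^2=h/4$, this proves (\ref{norms}).

Now $\nabla g$ is parallel to $v$, $X^\perp=-Jv$, and $\langle Bv,Jv\rangle=0$.
Hence $\langle B\nabla g,X^\perp\rangle=0$. By (\ref{flux}) and Lemma \ref{l3},
\[
\int\bigl\langle B(gX-2\nabla g),\,gX^\perp\bigr\rangle
=\int g^2\langle\xi_B,v\rangle=(1+|c|^2)|T|\ge(1+|c|^2)\eta .
\]
By (\ref{loc}) with $y=0$, we have
$\|B(gX-2\nabla g)\|^2=2\|g\|^2+4\|B\nabla g\|^2$. The Cauchy--Schwarz inequality
and (\ref{norms}) now give (\ref{key}).
\end{proof}

\section{The instability of Lagrangian self-shrinkers}
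In the proofs of Theorems \ref{t1}--\ref{t3} we suppose that $\Sigma$ is not a
plane, so that $\eta>0$, and derive a contradiction.

\subsection{The instability for Maslov number other than one}
\begin{thm}\label{t1}
Let $\Sigma$ be an $F$-stable Lagrangian self-shrinker in $\C^n$, $n\ge2$. If
$\Sigma$ is orientable, or more generally if its Maslov number is not one, then
$\Sigma$ is a plane.
\end{thm}

\begin{proof}
Some integer $k\ge2$ divides the Maslov number; this includes the case where the
Maslov number is $0$. Apply Proposition \ref{p2} with $c=\int\chi$. Since $\chi$
is not constant, $|c|<1$. By (\ref{poin}),
\begin{equation}\label{gp}
\|g\|^2=\|\chi-c\|^2\le2\|\nabla\chi\|^2=\frac{2\eta}{k^2}.
\end{equation}
Also $|B\nabla g|\le|\nabla g|$, because $|B|=1$. Thus (\ref{key}) and
(\ref{norms}) yield
\[
1+|c|^2\le\frac4{k^2}\Bigl(1+\frac{|c|^2}2\Bigr).
\]
This forces $k=2$, $c=0$, and equality in (\ref{gp}). By Lemma \ref{l1},
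$\chi=e^{i\theta}$ satisfies $\cL\chi=-\chi/2$. But $\cL\theta=0$ gives
$\cL\chi=-|\nabla\theta|^2\chi$, so $h\equiv2$. Consequently $y_0=\int X=0$, and
(\ref{var}) becomes $2n\le n+1$. This contradicts $n\ge2$.
\end{proof}

\begin{cor}\label{c1}
Every closed orientable Lagrangian self-shrinker of dimension at least two is
$F$-unstable.
\end{cor}

\subsection{The instability in high dimensions}
When the Maslov number is one, we must take $k=1$, and the argument above loses
a factor of four. We recover it from the concentration in Lemma \ref{l2}.

\begin{thm}\label{t2}
If $n\ge10^5$, every $F$-stable Lagrangian self-shrinker in $\C^n$ is a plane.
\end{thm}

\begin{proof}
With $y_0$ as in Lemma \ref{l2}, put
\[
Z=X-y_0,\qquad\rho=\max\bigl\{|Z|-\sqrt{n+1},\,0\bigr\}.
\]
By (\ref{var}), the mean of $|Z|$ with respect to $\eta^{-1}h\,d\nu$ is at most
$\sqrt{n+1}$. Hence (\ref{hp}) with $\phi=|Z|$ gives
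\begin{equation}\label{tail}
\|\rho X^\perp\|\le\sqrt{2\eta}.
\end{equation}
Since $\int|Z|^2\ge2n>n+1$, the open set $\{\rho>0\}$ is not empty. Let
\[
\chi=e^{2i\theta},\qquad c=\frac{\int\rho\chi}{\int\rho},\qquad g=|\chi-c| .
\]
By unique continuation for $\cL\theta=0$, the function $\chi$ is not constant
on any open set. So $|c|<1$, and Proposition \ref{p2} applies with $k=1$.

\medskip\noindent\emph{Step 1: $g$ is small.}
The function $\rho(\chi-c)$ has mean zero. Moreover $|\nabla\rho|\le1$ and
$|\nabla\chi|=|X^\perp|$. By (\ref{poin}) and (\ref{tail}),
\[
\|\rho g\|\le\sqrt2\bigl(\|\rho X^\perp\|+\|g\|\bigr)\le2\sqrt\eta+\sqrt2\|g\| .
\]
We have $|Z|\le\sqrt{n+1}+\rho$, and $2\|\nabla g\|\le\sqrt{2\eta}$ by
(\ref{norms}). Therefore
\begin{align*}
\|gZ-2\nabla g\|&\le(\sqrt{n+1}+\sqrt2)\|g\|+(2+\sqrt2)\sqrt\eta\\
&\le1.01\sqrt n\,\|g\|+3.5\sqrt\eta .
\end{align*}
On the other hand, (\ref{loc}) for the identity matrix and $y=y_0$ shows that
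the left side is at least $\sqrt{2n}\|g\|$, and also at least
$|y_0|\|g\|-\sqrt{2\eta}$. These two bounds give, in turn,
\begin{equation}\label{small}
\sqrt n\,\|g\|\le9\sqrt\eta,\qquad|y_0|\,\|g\|\le15\sqrt\eta .
\end{equation}

\medskip\noindent\emph{Step 2: $\nabla g$ lies almost in one complex line.}
By (\ref{norms}) and (\ref{key}),
\[
4\|\nabla g\|^2=2|c|^2\eta\le(1+|c|^2)\eta\le2\|g\|^2+4\|B\nabla g\|^2 .
\]
Order the eigenvalues of $B$ so that $b_1^2\ge\dots\ge b_n^2$. Since
$\sum b_j^2=1$, we have $b_1^2\le1$ and $b_j^2\le\frac12$ for $j\ge2$. Let $P$ be
the orthogonal projection onto the complex hyperplane spanned by the last $n-1$
eigenvectors. Then $|w|^2-|Bw|^2\ge\frac12|Pw|^2$ for all $w\in\C^n$, and hence
\begin{equation}\label{line}
\|P\nabla g\|\le\|g\| .
\end{equation}

\medskip\noindent\emph{Step 3: $g$ is smaller still where $h$ is concentrated.}
Let $\zeta$ be the function of $|Z|$ that equals $1$ for $|Z|\le1.05\sqrt n$,
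equals $0$ for $|Z|\ge1.1\sqrt n$, and is linear in between. Then
$|\nabla\zeta|\le20/\sqrt n\le0.1$. Apply (\ref{loc}) to the matrix $P$, the
function $\zeta g$ and $y=y_0$. With (\ref{line}), we get
\[
\sqrt{2(n-1)}\,\|\zeta g\|\le\bigl\|P\bigl(\zeta gZ-2\nabla(\zeta g)\bigr)\bigr\|
\le1.1\sqrt n\,\|\zeta g\|+2.2\|g\| .
\]
Thus $\|\zeta g\|\le8\|g\|/\sqrt n$. On the support of $\zeta$ we have
$|X^\perp|\le1.1\sqrt n+|y_0|$, so (\ref{small}) gives
\[
\|\zeta gX^\perp\|\le\frac8{\sqrt n}\bigl(1.1\sqrt n+|y_0|\bigr)\|g\|
\le200\sqrt{\eta/n}.
\]
Where $\zeta\ne1$ we have $\rho\ge0.04\sqrt n$. Since $g\le2$, (\ref{tail})
gives
\[
\|(1-\zeta)gX^\perp\|\le\frac{50}{\sqrt n}\|\rho X^\perp\|\le71\sqrt{\eta/n}.
\]
But $\|gX^\perp\|\ge\sqrt\eta$ by (\ref{norms}). Hence $n\le271^2<10^5$, a
contradiction.
\end{proof}

\subsection{The instability for vanishing cubic moments}
\begin{thm}\label{t3}
Let $\Sigma$ be an $F$-stable Lagrangian self-shrinker in $\C^n$, $n\ge2$. If
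$\int p=0$ for every homogeneous cubic $p\in\C[z_1,\dots,z_n]$, then $\Sigma$ is
a plane.
\end{thm}

\begin{proof}
Choose unitary coordinates in which $T$ is diagonal. Its entries are
$T_a=\operatorname{Re}\int\bar z_a(X^\perp)_a$. Put
\[
q_{ab}=z_az_b,\qquad U_{ab}=\sum_je_j(z_a)\,e_j(z_b),
\]
so that $\cL q_{ab}+q_{ab}=2U_{ab}$. The matrix $U$ is unitary, and
$U\bar X=X^\top-X^\perp=X-2X^\perp$.

By (\ref{eig}), $z_a$ and $z_b\bar z_d-2\delta_{bd}$ are eigenfunctions of $\cL$
with different eigenvalues. Thus $\int z_az_b\bar z_d=0$. Together with the
hypothesis, this shows that $q_{ab}$ is orthogonal to all linear functions. By
Lemma \ref{l1} and the spectral theorem,
\[
I_{ab}:=\int\overline{\cL q_{ab}}\,(\cL q_{ab}+q_{ab})
=\int\Bigl(4|U_{ab}|^2-2\operatorname{Re}(\bar q_{ab}U_{ab})\Bigr)\ge0,
\]
with equality only if $U_{ab}$ is constant. Summing over $b$,
\[
\sum_bI_{ab}=4-2\operatorname{Re}\int\bar z_a\bigl(z_a-2(X^\perp)_a\bigr)=4T_a .
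\]
So all $T_a\ge0$. Lemma \ref{l3} says that $\sum T_a^2\ge(\sum T_a)^2$, so at
most one $T_a$ is nonzero. As $n\ge2$, there is an $a$ with $T_a=0$, and then
$U_{ab}$ is constant for every $b$. Since also
$\sum_je_j(z_a)e_j(\bar z_b)=\delta_{ab}$, the gradients of
$\operatorname{Re}z_a$ and $\operatorname{Im}z_a$ are constant vectors of
$\C^n$, not both zero. Hence some constant unit vector $w$ is everywhere tangent
to $\Sigma$.

Let $l=\langle X,w\rangle$, so that $\nabla l=w$. As $Jw$ is normal, the
function $\langle w,v\rangle=-\langle Jw,X\rangle$ is constant. It vanishes
because $\int X=0$. Moreover $A(w,\cdot)=0$, so
$\nabla_w^\perp X^\perp=-A(w,X^\top)=0$ and $w(h)=0$. Integrating
\[
\dv(hw)=-\tfrac12lh,\qquad\dv(lhw)=h-\tfrac12l^2h,
\]
we obtain $\int lh=0$ and $\int l^2h=2\eta$. But (\ref{hp}) with $\phi=l$ gives
$\int l^2h\le\eta$, a contradiction.
\end{proof}

\subsection{The instability of Anciaux's examples for Hamiltonian variations}
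Let $\psi:M^{n-1}\to\mathbb S^{2n-1}$ be a closed connected minimal Legendrian
immersion. Let $\gamma:\mathbb S^1\to\C\setminus\{0\}$ be a closed curve
parameterized by arclength $s$, and put $r=|\gamma|$. The map
$(\gamma*\psi)(s,\sigma)=\gamma(s)\psi(\sigma)$ is a Lagrangian immersion with
induced metric $ds^2+r^2g_M$. Anciaux \cite{An} determined the curves $\gamma$
for which it is a self-shrinker.

\begin{thm}\label{t4}
For every $n\ge2$, each closed self-shrinker
$\gamma*\psi:\mathbb S^1\times M\to\C^n$ is $F$-unstable under Hamiltonian
variations, and hence under Lagrangian variations.
\end{thm}

\begin{proof}
Suppose that it is Hamiltonian $F$-stable, and consider the $\C^n$-valued
function $\Phi=r(s)\psi(\sigma)$. The measure $\nu$ is a multiple of
$r^{n-1}e^{-r^2/4}ds\,d\mu_M$. Since $\Delta_M\psi=-(n-1)\psi$, we have
$\int_M\psi\,d\mu_M=0$, and so $\int\Phi=0$. Also $|\Phi|=|X|$ and
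$|\nabla\Phi|^2=(r')^2+n-1$. Applying (\ref{poin}) to the components of $\Phi$
gives
\[
2n\le2(n-1)+2\int(r')^2 .
\]
This is impossible, because $|r'|\le1$ everywhere and $r'=0$ at a maximum of
$r$.
\end{proof}

\begin{rem}
{\rm In Theorem \ref{t4}, as in the computations of \cite{LL}, the variations
are defined on $\mathbb S^1\times M$. This matters when $\gamma*\psi$ covers its
image several times. For example, when $n=2$ and $\gamma$ is a circle, the image
is the Clifford torus, which is Hamiltonian $F$-stable \cite{LZ,ELS}.}
\end{rem}

\end{document}
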